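\documentclass[12pt,oneside]{book}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\AAA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf The number of equations defining\\ the commuting variety}

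\bigskip
Claude. Autonomous unpublished manuscript

\vspace{1cm}
\textbf{Abstract}
\end{center}

\noindent The commuting pairs in a complex semisimple Lie algebra $\fg$
form a variety of codimension $\dim\fg-\rk\fg$, cut out by the $\dim\fg$
components of $[x,y]$. We prove that fewer equations cannot define it
set-theoretically, even in a formal neighbourhood of the origin. For
$n\times n$ matrices the minimal number of equations is $n^2-1$ over every
field. The obstruction is the first nonzero cohomology group with compact
support. It is of Tate type, and its dimension is the number of
distinguished nilpotent orbits. We also find all degrees in which the local
cohomology is nonzero, and we extend the result to moment maps of visible
representations that have a vector whose stabilizer contains no nontrivial
torus.
\end{titlepage}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

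The \emph{arithmetic rank} of an algebraic set is the least number of
polynomials of which it is the common zero set. To determine this number is
a classical problem, see the survey \cite{Ly}. Bruns and Schw\"anzl
\cite{BS} solved it for generic determinantal varieties, and Barile
\cite{Ba} for their symmetric and alternating analogues. Later work treats
certain Segre products \cite{Va} and the nullcones of classical invariant
theory \cite{JPSW,BMM}. The use of the cohomology of the complement for
lower bounds can already be found in \cite{Ne}.

We solve the problem for the commuting variety
\[
 C(\fg)=\{(x,y)\in\fg\times\fg : [x,y]=0\}.
\]
For a complex reductive $\fg$ it is irreducible of codimension
$\dim\fg-\rk\fg$, by Motzkin--Taussky and Gerstenhaber for matrices
\cite{MT,Ge} and by Richardson in general \cite{Ri}. So the arithmetic rank
of the variety $C_n$ of commuting $n\times n$ matrices lies between $n^2-n$
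and $n^2-1$. The variety $C_2$ is determinantal up to a linear factor, and
\cite{BS} gives the value $3$. We know of no earlier determination for any
$n\geq3$. We prove that
\[
 \ara C_n=n^2-1
\]
over every field, and that
\[
 \ara C(\fg)=\dim\,[\fg,\fg]
\]
for every complex reductive Lie algebra. In particular $C(\fg)$ is a
set-theoretic complete intersection only if $\fg$ is abelian.

The lower bound comes from one cohomology group. Let $\fg$ be semisimple of
dimension $d$, with $N$ positive roots and $m$ distinguished nilpotent
orbits. Then $H^i_c(C(\fg))=0$ for $i<d$, and
\[
 H^d_c(C(\fg))\cong\QQ(-N)^{\oplus m}.
\]
To prove this we cut the variety into pieces on which the equations are
linear of constant rank, and we follow the lowest weight through the
localization sequences. Such a use of the lowest weight, combined with
Artin vanishing, appears for graph hypersurfaces in Doryn \cite{Do}, which
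continues \cite{BEK}. The projection to the first matrix is the device of
the point count of Feit and Fine \cite{FF}. The cohomology with compact
support of the quotient stack $[C_n/GL_n]$ was determined by Davison
\cite{Da}. We need neither of the last two results.

Chapter 1 contains the definitions, the cohomological tools and an estimate
for the cohomology of an orbit. In Section 2.1 we work out
$\mathfrak{sl}_2$. The main computation is in Section 2.2, and the
arithmetic ranks are deduced in Section 2.3. In Section 2.4 we pass to local
cohomology and obtain the same bound for power series.

Chapter 3 uses slices. We show that the local cohomology with support in
$C(\fg)$ is nonzero exactly in the degrees from $d-\rk\fg$ to $d$. The last
section extends the main result to visible representations with a
distinguished vector, among them those of quasi-split symmetric pairs.

\chapter{Preliminaries}

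\section{Moment maps}

For an ideal $I$ of a Noetherian ring, $\ara I$ is the least $r$ such that
$\sqrt I=\sqrt{(f_1,\dots,f_r)}$ for some $f_1,\dots,f_r$. For a closed
subset $Z$ of an affine space, $\ara Z$ is the arithmetic rank of its ideal.
The $f_i$ need not be homogeneous.

\begin{remark}\label{fields}
Let $I$ be generated by polynomials with integer coefficients. Its
arithmetic rank cannot increase when the ground field is enlarged. Over an
algebraically closed field it depends only on the characteristic. Indeed,
the equality $\sqrt I=\sqrt{(f_1,\dots,f_r)}$ is certified by finitely many
polynomial identities. Their coefficients generate an algebra of finite type
over the prime field, and this algebra maps to every algebraically closed
field of the same characteristic. So it is enough to prove lower bounds over
$\CC$ and over $\overline\FF_p$.
\end{remark}

From now on $k$ is one of these fields. A variety is a reduced separated
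scheme of finite type over $k$. We write $G$ for a connected reductive group
over $k$, and put
\[
 d=\dim G,\qquad b=\dim B,\qquad N=\dim G/B,
\]
where $B$ is a Borel subgroup. Thus $d=2N+\rk G$ and $b=N+\rk G$.
Stabilizers are taken with their reduced structure.

\begin{definition}
A point of a $G$-variety is \emph{distinguished} if its stabilizer contains
no nontrivial torus. Equivalently, the identity component of the stabilizer
is unipotent. The orbit of such a point is also called distinguished.
\end{definition}

Let $k=\CC$, and let $V$ be a representation of $G$. In the ring
$R_V=\CC[V\times V^*]$ consider the components of the moment map,
\[
 \mu_A(v,\xi)=\langle\xi,Av\rangle,\qquad A\in\fg=\operatorname{Lie}G.
\]
They generate an ideal $I_V$, with zero set $Z_V$. Letting $A$ run through a
basis we get
\begin{equation}\label{upper}
 \ara Z_V\leq d.
\end{equation}
The fibre of $Z_V\to V$ over $v$ is the annihilator of $\fg v$. Hence the
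preimage of an orbit is its conormal bundle. Its dimension is $\dim V$,
whatever the orbit.

\begin{example}\label{adjoint}
Let $G$ be semisimple and $V=\fg$. The Killing form $\kappa$ identifies
$V^*$ with $\fg$, and $\kappa(y,[A,x])=\kappa(A,[x,y])$. So $Z_\fg=C(\fg)$.

Suppose the semisimple part $x_s$ of $x$ is nonzero. Then the centralizer of
$x_s$ is a proper Levi subgroup, and its connected centre is a nontrivial
torus fixing $x$. So the distinguished points of $\fg$ are the distinguished
nilpotent elements in the usual sense. There are finitely many nilpotent
orbits, and the regular one is distinguished, see \cite{CM}.
\end{example}

\section{Cohomology}

For $k=\CC$ we write $H^i$ and $H^i_c$ for rational Betti cohomology, with
its mixed Hodge structure \cite{De1}. For $k=\overline\FF_p$ we use
$\QQ_\ell$-cohomology, $\ell\neq p$, and read $\QQ(-w)$ as $\QQ_\ell(-w)$.
In this case the weights are those of Frobenius over a finite field over
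which all objects under consideration are defined \cite{De2}.

We use Poincar\'e duality, homotopy invariance, the Gysin sequence and the
localization sequence
\[
 \to H^i_c(Z\setminus Z')\to H^i_c(Z)\to H^i_c(Z')
 \to H^{i+1}_c(Z\setminus Z')\to
\]
of a closed subvariety $Z'\subset Z$. All of them respect weights. A morphism
between two cohomology groups with no weight in common is zero.

We also use Artin's vanishing theorem: $H^j(U)=0$ for $U$ affine and
$j>\dim U$ (\cite{SGA4}, XIV). The following consequence is well known. Its
projective form is part of Vanishing Theorem A in \cite{Do}.

\begin{theorem}\label{vanishing}
Let $Z\subset\AAA^a$ be the zero set of $r$ polynomials. Then
\[
 H^i_c(Z)=0\quad\text{for } i<a-r.
\]
\end{theorem}

\begin{proof}
The complement $U=\AAA^a\setminus Z$ is covered by $r$ affine open sets, and
all their intersections are affine. Artin vanishing and the Mayer--Vietoris
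spectral sequence give $H^j(U)=0$ for $j\geq a+r$. By duality $H^j_c(U)=0$
for $j\leq a-r$. So for $i<a-r$ both outer terms of
\begin{equation}\label{complement}
 H^i_c(\AAA^a)\to H^i_c(Z)\to H^{i+1}_c(U)
\end{equation}
vanish.
\end{proof}

\begin{lemma}\label{family}
Let $f\colon Z\to Y$ be a morphism to an irreducible affine variety of
positive dimension, such that all $R^jf_!\QQ$ are local systems. Suppose that
$H^j_c(f^{-1}(y))=0$ for all $y\in Y(k)$ and $j\leq e$. Then
\[
 H^i_c(Z)=0\quad\text{for } i\leq e+1.
\]
\end{lemma}

\begin{proof}
By base change $R^jf_!\QQ=0$ for $j\leq e$. So the only term of total degree
at most $e+1$ in the Leray spectral sequence is
$H^0_c(Y,R^{e+1}f_!\QQ)$. A nonzero section of a local system on $Y$ has
support $Y$, which is not complete. Hence this term vanishes too.
\end{proof}

\section{Orbits}

We say that a smooth variety $X$ has \emph{type} $(j_0,w)$ if
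\begin{itemize}
\item $H^j(X)=0$ for $j>j_0$,
\item $H^{j_0}(X)\cong\QQ(-w)$,
\item all weights of $H^j(X)$ are less than $2w$ for $j<j_0$.
\end{itemize}

\begin{lemma}\label{torus}
Let $T_1\subset G$ be a torus of dimension $t\geq0$. Then $G/T_1$ has type
$(d-t,b-t)$.
\end{lemma}

\begin{proof}
Let $X'\to X$ be a $\GG_m$-torsor. Its Gysin sequence is
\[
 H^j(X)\to H^j(X')\to H^{j-1}(X)(-1)\to H^{j+1}(X).
\]
It shows that $X'$ has type $(j_0+1,w+1)$ if $X$ has type $(j_0,w)$.

Choose a maximal torus and a Borel subgroup with $T_1\subset T\subset B$. The
variety $G/B$ is smooth, projective and connected, so it has type $(2N,N)$.
The same holds for $G/T$, which is a bundle of affine spaces over $G/B$.
Finally, $G/T_1\to G/T$ is a torsor under $T/T_1$, hence a composition of
$\rk G-t$ torsors under $\GG_m$.
\end{proof}

\begin{proposition}\label{orbit}
Let $O$ be a $G$-orbit.
\begin{itemize}
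\item[1)] If $O$ is distinguished, it has type $(d,b)$.
\item[2)] Otherwise $H^j(O)=0$ for $j\geq d$, and all weights of $H^*(O)$ are
less than $2b$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K$ be the stabilizer of a point of $O$, and $K^\circ$ its identity
component. The map $G/K\to O$ is finite, bijective and purely inseparable, so
it induces an isomorphism on cohomology. We may assume $O=G/K$.

1) The group $K^\circ$ is connected and unipotent, hence isomorphic to an
affine space as a variety. So $H^*(G/K^\circ)\cong H^*(G)$. Under this
isomorphism the finite group $K/K^\circ$ acts through right translations of
$G$. They act trivially on $H^*(G)$ because $G$ is connected. Therefore
\[
 H^*(O)=H^*(G/K^\circ)^{K/K^\circ}\cong H^*(G),
\]
and we apply Lemma \ref{torus} with $t=0$.

2) Choose a Borel subgroup $B_1\subset K^\circ$ and a maximal torus
$T_1\subset B_1$. By assumption $t=\dim T_1\geq1$. Consider
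\[
 G/T_1\longrightarrow G/B_1\xrightarrow{\;f\;}O.
\]
The first map is a bundle of affine spaces, so it is an isomorphism on
cohomology. The second is a smooth projective surjection, say of relative
dimension $c$. For an ample class $\eta$ on $G/B_1$ the class $f_*(\eta^c)$ is
a positive multiple of $1$, and
\[
 f_*(\eta^c\cup f^*\alpha)=f_*(\eta^c)\cup\alpha .
\]
So $f^*$ is injective. Thus $H^*(O)$ embeds in $H^*(G/T_1)$, and Lemma
\ref{torus} gives both claims.
\end{proof}

\begin{corollary}\label{bundle}
Let $E$ be the total space of a vector bundle over an orbit $O$. Put
$n=\dim E$, $e=2n-d$ and $w=n-b$. Then
\begin{itemize}
\item[1)] $H^i_c(E)=0$ for $i<e$;
\item[2)] $H^e_c(E)$ is $\QQ(-w)$ if $O$ is distinguished, and zero otherwise;
\item[3)] all weights of $H^i_c(E)$ are greater than $2w$ for $i>e$.
\end{itemize}
\end{corollary}

\begin{proof}
Duality and homotopy invariance give
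$H^i_c(E)\cong H^{2n-i}(O)^\vee(-n)$.
\end{proof}

\chapter{Commuting varieties}

\section{$\mathfrak{sl}_2$}

We begin with the known case $\fg=\mathfrak{sl}_2(\CC)$, in which $d=3$ and
$b=2$. Let $p\colon C(\fg)\to\fg$ be the first projection. We divide $\fg$
into three parts.

The preimage of $0$ is $\AAA^3$, which has $H^i_c=0$ for $i<6$.

The nonzero nilpotent elements form one distinguished orbit. Its preimage is
a line bundle of dimension $3$. By Corollary \ref{bundle} its first nonzero
cohomology group is $H^3_c\cong\QQ(-1)$.

The other elements are regular semisimple. The determinant maps them to
$\GG_m$, and the fibres are orbits which are not distinguished. On the
preimage of this part, $\det\circ\,p$ is a fibre bundle. Corollary
\ref{bundle} and Lemma \ref{family} give $H^i_c=0$ for $i\leq4$.

The localization sequences now yield
\[
 H^3_c(C(\mathfrak{sl}_2))\cong\QQ(-1).
\]
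By Theorem \ref{vanishing}, two polynomials on $\AAA^6$ cannot define
$C(\mathfrak{sl}_2)$.

In general a piece may have cohomology in the degree just above the one we
are interested in, so degrees alone do not exclude cancellation. Part 3) of
Corollary \ref{bundle} will exclude it.

\section{The first nonzero cohomology group}

\begin{theorem}\label{main}
Let $S$ be a $G$-variety with a finite number $m$ of distinguished orbits.
Let $p\colon Z\to S$ be a morphism of varieties. Suppose that there is an
integer $n$ such that, for every orbit $O$, the reduced preimage $p^{-1}(O)$
is a vector bundle over $O$ with total space of dimension $n$. Then
\[
 H^i_c(Z)=0\quad\text{for } i<2n-d,
\]
and $H^{2n-d}_c(Z)$ is a successive extension of $m$ copies of $\QQ(b-n)$.
\end{theorem}

\begin{proof}
Put $e=2n-d$ and $w=n-b$.

\medskip\noindent\emph{Step 1.} We construct closed $G$-stable subsets
\[
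 \emptyset=S_0\subset S_1\subset\dots\subset S_l=S
\]
such that each $P=S_j\setminus S_{j-1}$ is of one of two kinds:
\begin{itemize}
\item[(a)] $P$ is a single orbit;
\item[(b)] $P$ contains no distinguished point, and $H^i_c(p^{-1}(P))=0$ for
$i\leq e+1$.
\end{itemize}
By Noetherian induction it is enough to find, in any nonempty closed
$G$-stable $S'\subset S$, a nonempty open $G$-stable subset of one of these
kinds.

The irreducible components of $S'$ are $G$-stable, since $G$ is connected.
So $S'$ has an irreducible open $G$-stable subset. By Rosenlicht's theorem
\cite{Ro}, a smaller such subset $P$ admits a surjective morphism
$q\colon P\to Y$ to an irreducible variety, whose fibres are the orbits. If
$Y$ is a point we are in case (a).

Let $\dim Y>0$. Only finitely many fibres of $q$ are distinguished, and the
sheaves $R^j(q\circ p)_!\QQ$ are constructible. After shrinking $Y$ we may
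assume that $Y$ is affine, that no fibre is distinguished, and that these
sheaves are local systems. By parts 1) and 2) of Corollary \ref{bundle}, the
fibres of $q\circ p$ have $H^j_c=0$ for $j\leq e$. By Lemma \ref{family} we
are in case (b).

\medskip\noindent\emph{Step 2.} Put $Z_j=p^{-1}(S_j)$ and
$U_j=Z_j\setminus Z_{j-1}$. By Step 1 and Corollary \ref{bundle}, every $U_j$
has the following properties:
\begin{itemize}
\item[(i)] $H^i_c(U_j)=0$ for $i<e$;
\item[(ii)] $H^e_c(U_j)$ is $\QQ(-w)$ if $S_j\setminus S_{j-1}$ is a
distinguished orbit, and zero otherwise;
\item[(iii)] the weight $2w$ does not occur in $H^{e+1}_c(U_j)$.
\end{itemize}
From (i) and the localization sequences, $H^i_c(Z_j)=0$ for all $j$ and all
$i<e$. So we have exact sequences
\[
 0\to H^e_c(U_j)\to H^e_c(Z_j)\to H^e_c(Z_{j-1})
 \xrightarrow{\;\partial\;}H^{e+1}_c(U_j).
\]
By induction on $j$, the group $H^e_c(Z_{j-1})$ is a successive extension of
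copies of $\QQ(-w)$, one for each distinguished orbit in $S_{j-1}$. It is
therefore pure of weight $2w$, and $\partial=0$ by (iii). Now (ii) gives the
same description of $H^e_c(Z_j)$. The case $j=l$ is the theorem.
\end{proof}

\begin{corollary}\label{finite}
Let $V$ be a complex representation of $G$ in which the number of
distinguished orbits is finite and nonzero. Then $H^{2\dim V-d}_c(Z_V)\neq0$,
and $\ara Z_V=d$.
\end{corollary}

\begin{proof}
Theorem \ref{main} applies to $Z_V\to V$ with $n=\dim V$. If $r$ polynomials
define $Z_V\subset\AAA^{2n}$, then Theorem \ref{vanishing} forces
$2n-d\geq2n-r$, that is, $r\geq d$. The opposite bound is (\ref{upper}).
\end{proof}

\section{Arithmetic rank}

\begin{theorem}\label{lie}
For every complex reductive Lie algebra $\fg$,
\[
 \ara C(\fg)=\dim\,[\fg,\fg].
\]
If $\fg$ is semisimple, with $m$ distinguished nilpotent orbits, then
$H^i_c(C(\fg))=0$ for $i<d$, and
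\[
 H^d_c(C(\fg))\cong\QQ(-N)^{\oplus m}.
\]
\end{theorem}

\begin{proof}
Let $\fg$ be semisimple. By Example \ref{adjoint} we can apply Corollary
\ref{finite}, and Theorem \ref{main} with $n=d$. Here $n-b=N$, and a
successive extension of copies of the Hodge structure $\QQ(-N)$ is a direct
sum.

In general let $\mathfrak z$ be the centre of $\fg$. Then
$C(\fg)=\mathfrak z^2\times C([\fg,\fg])$. A product with an affine space has
the same arithmetic rank, because equations can be pulled back along the
projection and restricted to the zero section.
\end{proof}

For matrices the centre does not split off when the characteristic divides
$n$. We remove it in another way.

\begin{theorem}\label{matrices}
Let $X$ and $Y$ be $n\times n$ matrices of indeterminates over any field. The
ideal generated by the entries of $XY-YX$ has arithmetic rank $n^2-1$.
\end{theorem}

\begin{proof}
The trace of $XY-YX$ is zero, so $n^2-1$ entries generate the ideal. For the
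lower bound we may assume $n\geq2$, and by Remark \ref{fields} we may work over
$k$. Take $G=PGL_n$, so that $d=n^2-1$. Let $M$ be the space of $n\times n$
matrices, and put
\begin{gather*}
 S=\{X\in M:\det X=0\},\qquad M'=\{Y\in M: Y_{11}=0\},\\
 Z=\{(X,Y)\in S\times M': XY=YX\}.
\end{gather*}
We check the assumptions of Theorem \ref{main} for the projection $Z\to S$.

If $X$ has at least two Jordan blocks, the matrices which are scalar on each
block give a nontrivial torus in its stabilizer. If $X$ has one block, its
centralizer in $M$ is the local algebra $k[X]$. The stabilizer
$k[X]^\times/k^\times$ is then unipotent. Since $\det X=0$ on $S$, there is
exactly one distinguished orbit in $S$, that of the nilpotent Jordan block.

Let $O$ be the orbit of any $X\in S$. The stabilizer of $X$ in $GL_n$ is open
in the centralizer of $X$ in $M$, so this centralizer has dimension
$n^2-\dim O$. It contains the identity matrix, and $M=k\cdot1\oplus M'$. Hence
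the fibre of $Z$ over $X$ is a vector space of dimension $d-\dim O$. The
preimage of $O$ is the kernel of a map of vector bundles of constant rank. So
it is a vector bundle, with total space of dimension $d$.

Theorem \ref{main} gives $H^d_c(Z)\neq0$. Suppose that $r$ polynomials define
$C_n$. Their restrictions, together with $\det X$, define $Z$ in the affine
space $M\times M'$ of dimension $2d+1$. By Theorem \ref{vanishing},
\[
 d\geq(2d+1)-(r+1).
\]
So $r\geq d$.
\end{proof}

\section{Local cohomology}

In the rest of the paper $k=\CC$. Recall that $H^i_I(R)$ depends only on
$\sqrt I$, vanishes for $i>\ara I$, and commutes with flat base change.

\begin{remark}\label{graded}
A nonzero graded module over a polynomial ring stays nonzero after
localization at the origin. Indeed, a nonzero homogeneous element is not
killed by a polynomial with nonzero constant term. By faithful flatness the
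module also stays nonzero after tensoring with the ring of formal power
series.
\end{remark}

\begin{proposition}\label{top}
Under the assumptions of Corollary \ref{finite}, $H^d_{I_V}(R_V)\neq0$.
\end{proposition}

\begin{proof}
For $d=0$ there is nothing to prove. For $d=1$ the ideal is generated by one
quadric $\mu$, which is nonzero by Corollary \ref{finite}, and the module is
$R_V[\mu^{-1}]/R_V$.

Let $d\geq2$. Put $n=\dim V$ and $U=\AAA^{2n}\setminus Z_V$. Then
\[
 H^j(U,\mathcal O_U)=H^{j+1}_{I_V}(R_V)\quad\text{for } j\geq1.
\]
Suppose that $H^d_{I_V}(R_V)=0$. Then $H^j(U,\mathcal O_U)=0$ for all
$j\geq d-1$. The sheaves $\Omega^i_U$ are free, so the same vanishing holds for
them. By Grothendieck's comparison theorem \cite{Gr} there is a spectral
sequence
\[
 H^j(U,\Omega^i_U)\Rightarrow H^{i+j}(U)\otimes\CC,\qquad 0\leq i\leq2n.
\]
It gives $H^{2n+d-1}(U)=0$, and by duality $H^{2n-d+1}_c(U)=0$. Now
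(\ref{complement}) gives $H^{2n-d}_c(Z_V)=0$, contrary to Corollary
\ref{finite}.
\end{proof}

\begin{corollary}\label{formal}
Let $G$ be semisimple.
\begin{itemize}
\item[1)] The components of $[x,y]$ generate an ideal of arithmetic rank $d$ in
the ring of formal power series on $\fg\times\fg$.
\item[2)] The least number of holomorphic functions which define the germ of
$\{(g,h)\in G\times G: gh=hg\}$ at $(1,1)$ is $d$.
\end{itemize}
\end{corollary}

\begin{proof}
Part 1) follows from Proposition \ref{top} and Remark \ref{graded}.

For small $x$ and $y$, the elements $\exp x$ and $\exp y$ commute if and only if
$e^{\ad x}y=y$. This is equivalent to $[x,y]=0$, since the operator
$(e^{\ad x}-1)/\ad x$ is invertible. So the germ in 2) is that of $C(\fg)$ at
the origin. By the analytic Nullstellensatz, holomorphic equations for it
generate an ideal with the same radical as the components of $[x,y]$. This
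remains true in the completion, and we apply 1).
\end{proof}

\chapter{Slices}

\section{Reduction to a slice}

\begin{lemma}\label{slice}
Let $V$ be a representation of $G$, and let $s\in V$ be a vector whose
stabilizer has reductive identity component $K$. Choose a $K$-stable
decomposition $V=\fg s\oplus W$, and regard $W$ as a representation of $K$.
Put $c=\dim G-\dim K$. Then, for every $i$,
\[
 H^i_{I_W}(R_W)\neq0\quad\Longrightarrow\quad H^{i+c}_{I_V}(R_V)\neq0.
\]
\end{lemma}

\begin{proof}
Write $\fg=\fh\oplus\fm$ with $\fh=\operatorname{Lie}K$. The map
\[
 \fm\times W\times V^*\to V\times V^*,\qquad
 (A,x,\xi)\mapsto\exp(A)\cdot(s+x,\xi)
\]
has the bijective differential $(A,x,\xi)\mapsto(As+x,\xi)$ at the origin. So
$A,x,\xi$ are coordinates in the completion $\widehat R$ of $R_V$ at $(s,0)$.
We have $\mu_D(g\cdot z)=\mu_{\Ad(g^{-1})D}(z)$ for $D\in\fg$. Hence
$I_V\widehat R$ is generated by the functions
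\[
 \langle\xi,D(s+x)\rangle,\qquad D\in\fg.
\]
Write $\xi=\eta+\zeta$, where $\eta$ vanishes on $\fg s$ and $\zeta$ vanishes
on $W$. We regard $\eta$ as an element of $W^*$.

For $D\in\fh$ we have $Ds=0$ and $Dx\in W$. The function above is then
$\langle\eta,Dx\rangle$, and these functions generate $I_W$. For a basis
$D_1,\dots,D_c$ of $\fm$ we get
\[
 u_j=\langle\zeta,D_js\rangle+\langle\xi,D_jx\rangle .
\]
The vectors $D_js$ form a basis of $\fg s$, and the second summand is quadratic.
So $u=(u_1,\dots,u_c)$ can replace $\zeta$ among the coordinates:
\[
 \widehat R=\CC[[A,x,\eta,u]],\qquad
 I_V\widehat R=I_W\widehat R+(u_1,\dots,u_c).
\]
In the polynomial ring $P=\CC[A,x,\eta,u]$ the \v Cech complex gives
\[
 H^{i+c}_{I_WP+(u)}(P)\cong
 \CC[A]\otimes H^i_{I_W}(R_W)\otimes H^c_{(u)}(\CC[u]).
\]
This is a nonzero graded module. By Remark \ref{graded},
\[
 H^{i+c}_{I_V}(R_V)\otimes_{R_V}\widehat R
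 =H^{i+c}_{I_V\widehat R}(\widehat R)\neq0. \qedhere
\]
\end{proof}

\section{All degrees of local cohomology}

\begin{theorem}\label{degrees}
Let $\fg$ be a complex semisimple Lie algebra, and let $I\subset R=
\CC[\fg\times\fg]$ be the ideal of $C(\fg)$. Then
\[
 H^i_I(R)\neq0\quad\Longleftrightarrow\quad
 \dim\fg-\rk\fg\leq i\leq\dim\fg .
\]
\end{theorem}

\begin{proof}
The module vanishes for $i>d$ by (\ref{upper}). It vanishes for $i<d-\rk\fg$
because $R$ is regular and $I$ has height $d-\rk\fg$ \cite{Ri}.

Fix $t$ with $0\leq t\leq\rk\fg$. In a Cartan subalgebra choose an element $s$
on which $t$ simple roots take the value $1$ and the others vanish. Its
centralizer $\fl$ is a Levi subalgebra with centre of dimension $t$, and
$\fg=[\fg,s]\oplus\fl$. We apply Lemma \ref{slice} with $W=\fl$ and
$c=d-\dim\fl$.

The ideal $I_\fl$ is extended from the commutator ideal of the semisimple
algebra $[\fl,\fl]$, whose dimension is $\dim\fl-t$. By Proposition \ref{top},
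\[
 H^{\dim\fl-t}_{I_\fl}(R_\fl)\neq0.
\]
Hence $H^{d-t}_I(R)\neq0$.
\end{proof}

\begin{remark}
Theorem \ref{degrees} does not extend to positive characteristic. The ring of
$C_2$ is Cohen--Macaulay of codimension two, so in characteristic $p$ the local
cohomology is concentrated in degree two \cite{PS}. This is why Theorem
\ref{matrices} is proved with \'etale cohomology.
\end{remark}

\section{Visible representations}

Let $\pi\colon V\to V/\!\!/G$ be the quotient map. The representation $V$ is
\emph{visible} if the nullcone $\mathcal N(V)=\pi^{-1}(\pi(0))$ consists of
finitely many orbits. We need two standard facts.
\begin{itemize}
\item[1)] If $V$ is visible, every fibre of $\pi$ consists of finitely many
orbits (\cite{PV}, \S5).
\item[2)] Let $Gs$ be a closed orbit. Then the stabilizer $G_s$ is reductive.
If $W$ is a $G_s$-stable complement of $\fg s$, there is an isomorphism of
$G$-varieties
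\begin{equation}\label{luna}
 \pi^{-1}(\pi(s))\cong G\times^{G_s}\mathcal N(W).
\end{equation}
This is a consequence of Luna's slice theorem (\cite{Lu}; \cite{PV}, \S6).
\end{itemize}

\begin{theorem}\label{visible}
Let $V$ be a visible representation of a connected reductive group $G$. If $V$
contains a distinguished vector, then $H^{\dim G}_{I_V}(R_V)\neq0$ and
\[
 \ara Z_V=\dim G.
\]
\end{theorem}

\begin{proof}
By (\ref{upper}) it is enough to prove the nonvanishing. We use induction on
$d=\dim G$, the case $d=0$ being clear. Removing a trivial summand from $V$
changes neither the assumptions nor the generators of $I_V$. So we may assume
$V^G=0$.

If all distinguished vectors lie in the nullcone, they form finitely many
orbits, and Proposition \ref{top} applies.

Otherwise take a distinguished $v\notin\mathcal N(V)$. Let $Gs$ be the closed
orbit in the closure of $Gv$. Then $s\neq0$. Since $G$ is connected and $V^G=0$,
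the reductive group $K=G_s^\circ$ has dimension less than $d$.

Choose $W$ as in (\ref{luna}). By fact 1), the nullcone $\mathcal N(W)$ has
finitely many $G_s$-orbits. The nullcones for $G_s$ and for $K$ coincide, and
$K$ has finite index in $G_s$. So $W$ is a visible representation of $K$. Under
(\ref{luna}) the vector $v$ corresponds to a class $[g,x]$, and its stabilizer is
conjugate to the stabilizer of $x$ in $G_s$. So $x$ is distinguished for $K$.

By induction $H^{\dim K}_{I_W}(R_W)\neq0$. Lemma \ref{slice} gives
$H^d_{I_V}(R_V)\neq0$.
\end{proof}

\begin{corollary}
Let $\fg=\bigoplus_{j\in\ZZ/l}\fg_j$ be a graded complex semisimple Lie algebra.
Suppose that $\fg_1$ contains a distinguished nilpotent element of $\fg$. Then
\[
 \ara\{(x,y)\in\fg_1\times\fg_{-1}:[x,y]=0\}=\dim\fg_0 .
\]
\end{corollary}

\begin{proof}
Let $G_0$ be the connected subgroup of the adjoint group with Lie algebra
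$\fg_0$. It is reductive, and $\fg_1$ is a visible representation of it by
Vinberg \cite{Vi}. The Killing form identifies $\fg_{-1}$ with $\fg_1^*$, and the
given set with $Z_{\fg_1}$. A vector which is distinguished for the adjoint group
is distinguished for $G_0$. So Theorem \ref{visible} applies.
\end{proof}

For $l=2$ this covers the commuting varieties of all quasi-split symmetric pairs,
since for them $\fg_1$ contains a regular nilpotent element.

We do not know whether Theorem \ref{visible} holds without visibility. The
difficulty lies in families of distinguished orbits inside the nullcone. Such a
family can contribute the lowest weight in the next degree, and then the
connecting map in the proof of Theorem \ref{main} need not vanish.

\begin{thebibliography}{JPSW}

\bibitem[Ba]{Ba} M. Barile, \emph{Arithmetical ranks of ideals associated to
symmetric and alternating matrices}, J. Algebra 176 (1995).

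\bibitem[BEK]{BEK} S. Bloch, H. Esnault, D. Kreimer, \emph{On motives associated
to graph polynomials}, Commun. Math. Phys. 267 (2006).

\bibitem[BMM]{BMM} M. Batavia, A. Maithani, K. Mohana Sundaram, \emph{The
arithmetic rank of nullcones of classical invariant rings}, arXiv:2608.29445.

\bibitem[BS]{BS} W. Bruns, R. Schw\"anzl, \emph{The number of equations defining
a determinantal variety}, Bull. London Math. Soc. 22 (1990).

\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Da]{Da} B. Davison, \emph{The integrality conjecture and the cohomology
of preprojective stacks}, J. reine angew. Math. 804 (2023).

\bibitem[De1]{De1} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math.
IH\'ES 40 (1971), 44 (1974).

\bibitem[De2]{De2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES 52 (1980).

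\bibitem[Do]{Do} D. Doryn, \emph{Cohomology of graph hypersurfaces associated to
certain Feynman graphs}, thesis, Universit\"at Duisburg-Essen, 2008.

\bibitem[FF]{FF} W. Feit, N. J. Fine, \emph{Pairs of commuting matrices over a
finite field}, Duke Math. J. 27 (1960).

\bibitem[Ge]{Ge} M. Gerstenhaber, \emph{On dominance and varieties of commuting
matrices}, Ann. of Math. 73 (1961).

\bibitem[Gr]{Gr} A. Grothendieck, \emph{On the de Rham cohomology of algebraic
varieties}, Publ. Math. IH\'ES 29 (1966).

\bibitem[JPSW]{JPSW} J. Jeffries, V. Pandey, A. K. Singh, U. Walther, \emph{The
arithmetic rank of determinantal nullcones}, preprint, 2025.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33
(1973).

\bibitem[Ly]{Ly} G. Lyubeznik, \emph{A survey of problems and results on the
number of defining equations}, in: Commutative Algebra, MSRI Publ. 15, Springer,
1989.

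\bibitem[MT]{MT} T. S. Motzkin, O. Taussky, \emph{Pairs of matrices with property
L. II}, Trans. Amer. Math. Soc. 80 (1955).

\bibitem[Ne]{Ne} P. E. Newstead, \emph{Some subvarieties of Grassmannians of
codimension 3}, Bull. London Math. Soc. 12 (1980).

\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[PV]{PV} V. L. Popov, E. B. Vinberg, \emph{Invariant theory}, in:
Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{Commuting varieties of semisimple Lie
algebras and algebraic groups}, Compositio Math. 38 (1979).

\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic groups},
Amer. J. Math. 78 (1956).

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des
topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305,
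Springer, 1973.

\bibitem[Va]{Va} M. Varbaro, \emph{On the arithmetical rank of certain Segre
embeddings}, arXiv:1007.5440.

\bibitem[Vi]{Vi} E. B. Vinberg, \emph{The Weyl group of a graded Lie algebra},
Math. USSR Izv. 10 (1976).

\end{thebibliography}

\end{document}
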